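# A short proof of the Virasoro conjecture for flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joe and Kim constructed the equivariant mirror of the complete flag manifold. They used it to show that Givental's equivariant $R$-matrix has a non-equivariant limit, which implies the Virasoro conjecture. We show that the limit exists for a simple general reason. Givental's formula for Gromov–Witten invariants in terms of $R$ is triangular and can be solved for $R$, so $R$ is as regular as the invariants and the idempotents. This uses neither mirror symmetry nor Teleman's classification. We also give a short independent proof of the mirror theorem.

## 1. Introduction

Let $X$ be a Fano manifold with a torus action having finitely many fixed points, say $N$, and finitely many one-dimensional orbits. Write $\lambda$ for the equivariant parameters and $Q$ for the Novikov variables.

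Givental [G2, G3] expressed the equivariant Gromov–Witten invariants of $X$ in all genera through a matrix series $R(z)=1+R_1z+R_2z^2+\cdots$. The Taylor coefficients of $R_k$ in $Q$ have poles at $\lambda=0$. His *$R$-conjecture* says that $R$ nevertheless has a limit as $\lambda\to0$ when the non-equivariant quantum cohomology is semisimple.

**Theorem 1.** *Suppose that the non-equivariant small quantum cohomology of $X$ is semisimple for some value of $Q$. This holds for the manifold $Fl(n+1)$ of complete flags in $\mathbb C^{n+1}$.*

**(a)** *Each $R_k$ continues holomorphically along every path in the set of $(\lambda,Q)$ where small quantum cohomology is semisimple. At $\lambda=0$, $R$ becomes the homogeneous $R$-matrix of the non-equivariant theory. So the $R$-conjecture holds.*

**(b)** *The non-equivariant total descendent potential is given by Givental's formula*
$$Z_X=e^{C(u)}\,\hat S_u^{-1}\,\hat\Psi\,\hat R\;e^{\widehat{U/z}}\prod_{i=1}^N Z_{pt}.$$

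**(c)** *The Virasoro conjecture holds for $X$: for all $m\ge-1$,*
$$\Big(\hat L_m^{\mu,\rho}+\delta_{m,0}\big(\tfrac N{16}+\tfrac14\operatorname{tr}\mu\mu^*\big)\Big)Z_X=0,\qquad L_m^{\mu,\rho}=z^{-1/2}\big(z\tfrac{d}{dz}z-\mu z+\rho\big)^{m+1}z^{-1/2}.$$

The notation in (b) and (c) is that of [G3, JK]. In particular, $\mu$ is the grading operator, $\rho$ is cup product with $c_1(X)$, and hats denote quantization. For $Fl(n+1)$, the three parts give Theorem 4, Theorem 7 and Corollary 3 of Joe and Kim [JK]. They prove the $R$-conjecture along $H^2$; we prove it on the whole formal big quantum cohomology. Their mirror theorem is Theorem 2 in §6 below.

### Previous proofs

I know of two routes to Theorem 1 for flag manifolds.

1. *Mirror symmetry.* Joe and Kim identify $R$ with the asymptotic expansion of oscillatory integrals. In addition to Givental's theorems, they need the identification of the quantum $D$-module with the quantum Toda lattice, the equivariant mirror, the degeneration of $(n+1)!$ cycles as $Q\to0$, and a comparison with Stirling's series. Givental [G3] introduced this method for toric Fano manifolds. It was later adapted to Grassmannians [BCK], projective toric manifolds [I] and toric bundles [CGT].

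2. *Classification.* Teleman [T] proved (b) and (c) for all targets with semisimple quantum cohomology by classifying semisimple field theories. This is more general than Theorem 1, but it rests on Harer stability and the Madsen–Weiss theorem.

For the mirror theorem itself, the shortest argument I know is the row-by-row recursion of Gerasimov, Kharchev, Lebedev and Oblezin [GKLO], whose kernel goes back to Pasquier and Gaudin [PG].

### What is new

We start from the same theorems of Givental as Joe and Kim. Their entire mirror argument is replaced by Lemma 1, an induction that reads off each entry of $R_k$ from one correlator or from the symplectic condition. The only fact needed about the quantum cohomology of flag manifolds is semisimplicity.

It is known that a semisimple cohomological field theory *determines* its $R$-matrix. This is proved in [MOPPZ, Lemma 2.2], using the independence of $\kappa$ and $\psi$ classes in stable cohomology. The link between diagonal $R$-matrices and Hodge classes is in [G2, §2.3]. The new observation is that the numerical correlators determine $R$ *polynomially*, and that this proves the $R$-conjecture.

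For the mirror theorem the gain is smaller. We keep the recursion of [GKLO] and verify it for all Hamiltonians at once by counting matchings of a path.

## 2. Setting and quoted results

### Correlators

Choose a homogeneous $\mathbb C[\lambda]$-basis $\phi_\alpha$ of the equivariant cohomology of $X$, and put $\tau=\sum\tau^\alpha\phi_\alpha$ with formal variables $\tau^\alpha$. Define $Q^d$ using a nef basis of $H^2(X,\mathbb Z)$. For $2g-2+m>0$, the ancestor correlators are
$$\langle v_1\psi^{a_1},\dots,v_m\psi^{a_m}\rangle_g=\sum_{d,l}\frac{Q^d}{l!}\int_{[\overline M_{g,m+l}(X,d)]^{\rm vir}}\prod_{j\le m}\mathrm{ev}_j^*(v_j)\,\bar\psi_j^{a_j}\prod_{j>m}\mathrm{ev}_j^*\tau ,$$
where $\bar\psi_j$ is pulled back from $\overline M_{g,m}$.

On the basis $\phi_\alpha$, these take values in $\mathbb C[\lambda,Q][[\tau]]$. Indeed, the moduli spaces are proper, and since $X$ is Fano only finitely many $d$ contribute to each coefficient, for degree reasons. Setting $\lambda=0$ gives the non-equivariant correlators.

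### Two rings

Let $W$ be the set of $(\lambda,Q)$ where the quantum product $\circ$ at $\tau=0$ is semisimple. It is Zariski open, hence connected. By localization it contains $(\lambda^0,0)$ for general $\lambda^0$. Let $\widetilde W$ be its universal cover, and let $\mathcal M$ be the field of meromorphic germs at $\lambda^0$. Taylor expansion at a point above $(\lambda^0,0)$ gives an inclusion
$$A:=\mathcal O(\widetilde W)[[\tau]]\ \subset\ K:=\mathcal M[[Q,\tau]].$$

The primitive idempotents $\epsilon_1,\dots,\epsilon_N$ of $\circ$ at $\tau=0$ are holomorphic on $\widetilde W$, and they lift uniquely to power series in $\tau$. They form an orthogonal basis for the nondegenerate Poincaré pairing. So each $(\epsilon_i,\epsilon_i)$ is a unit of $A$, and it has a square root $s_i\in A$ because $\widetilde W$ is simply connected.

The vectors $e_i=\epsilon_i/s_i$ form an orthonormal basis defined over $A$, and $\mathbf 1=\sum s_ie_i$. Let $\Psi$ be the matrix with columns $e_i$. By multilinearity,
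$$s_i^{\pm1}\in A\qquad\text{and}\qquad\langle e_{i_1}\psi^{a_1},\dots,e_{i_m}\psi^{a_m}\rangle_g\in A. \tag{1}$$

### The graph sum

Write $[b_1,\dots,b_l]_h=\int_{\overline M_{h,l}}\psi_1^{b_1}\cdots\psi_l^{b_l}\in\mathbb Q$. Call a matrix series $R(z)=1+R_1z+\cdots$ *symplectic* if $R(-z)^tR(z)=1$.

The *graph sum of $R$* assigns a value to each symbol $\langle e_{i_1}\psi^{a_1},\dots,e_{i_m}\psi^{a_m}\rangle_g$. The sum runs over connected stable graphs of genus $g$ with $m$ labelled legs and any number of unlabelled legs, called leaves. Each vertex has a genus and a colour in $\{1,\dots,N\}$. A graph contributes $1/|\mathrm{Aut}|$ times the contraction of the following tensors.

- The $j$-th leg carries $z^{a_j}R(z)^{-1}e_{i_j}$.
- A leaf carries $z\,(1-R(z)^{-1})\mathbf 1$.
- An edge carries $\sum (V_{ab})_{ij}\,e_iz^a\otimes e_jz^b$, where
$$\sum_{a,b} V_{ab}\,z^aw^b=\frac{1-R(z)^{-1}\big(R(w)^{-1}\big)^t}{z+w}.$$
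- A vertex of genus $h$, colour $i$ and valence $l$ sends $e_iz^{b_1}\otimes\dots\otimes e_iz^{b_l}$ to $s_i^{2-2h-l}[b_1,\dots,b_l]_h$. It gives zero if some input is $e_jz^b$ with $j\ne i$.

This is the Wick expansion of $\hat\Psi\hat R\prod Z_{pt}$ [G3, Proposition 7.3].

### Quoted results

The proof of Theorem 1 quotes four results. All four predate [JK], and all but (III) are quoted there too.

**(I) Givental's localization formula** ([G2, Theorem 2], [G3, Theorem 9.1]). *The equivariant ancestor correlators are given by the graph sum of a symplectic series $R$ with coefficients in $K$, which satisfies*
$$z\,\partial_\alpha(\Psi R)=(\phi_\alpha\circ)\Psi R-\Psi R\Lambda_\alpha,\qquad\Big(z\partial_z+E+\sum_j\lambda_j\partial_{\lambda_j}\Big)R=0. \tag{2}$$

Here $\partial_\alpha=\partial/\partial\tau^\alpha$, the matrix $\Lambda_\alpha=\Psi^{-1}(\phi_\alpha\circ)\Psi$ is diagonal, and $E=\sum(1-\deg_{\mathbb C}\phi_\alpha)\tau^\alpha\partial_\alpha+\partial_{c_1(X)}$ is the Euler field. The first equation says that $\Psi Re^{U/z}$ solves the quantum differential equation. The second combines the grading with the divisor equation. This $R$, normalized at $Q=0$ by Givental's Bernoulli series, is the matrix in the $R$-conjecture. Statement (I) gives no information at $\lambda=0$.

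**(II) Givental's reduction** ([G3, 5.1, 6.7, 7.1, 7.7, 8.1], using the Witten–Kontsevich theorem). *Set $\lambda=0$ and fix $Q$ with $(0,Q)\in W$. Then (2) has a unique symplectic solution, the homogeneous $R$-matrix. If its graph sum gives the non-equivariant ancestor correlators, then the identities in Theorem 1(b) and (c) hold at this $Q$.*

**(III) Faber's identity** ([F, equation (3) and the display following it]). *For $g\ge1$, the rational number*
$$c_g=[g-1,2g]_g-[3g-2]_g+\sum_{a+b=2g-2}(-1)^b\Big(\tfrac12[g-1,a,b]_{g-1}+\sum_{h=1}^{g-1}[g-1,a]_h\,[b]_{g-h}\Big)$$
*equals $g!/(2^{g-1}(2g)!)$.*

For $g=1$ this reads $\frac1{24}-\frac1{24}+\frac12=\frac12$. For $g\ge2$ it is the short KdV computation by which Faber shows that $\kappa_{g-2}\ne0$ on $M_g$. We use only that $c_g\neq0$.

**(IV)** The presentation of the small quantum cohomology ring of $Fl(n+1)$, stated in §5.

## 3. Solving the graph sum for $R$

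**Lemma 1.** *Let $A\subset K$ be any commutative $\mathbb Q$-algebras, let $s_1,\dots,s_N$ be units of $A$, and let $R$ be a symplectic series with coefficients in $K$. If all values of the graph sum of $R$ lie in $A$, then $R$ has coefficients in $A$.*

*Proof.* Let $k\ge1$ and suppose that $R_1,\dots,R_{k-1}$ have entries in $A$. Write $\equiv$ for congruence modulo the $A$-submodule $A$ of $K$. The coefficients of $z^k$ in $R^{-1}R=1$ and $R(-z)^tR(z)=1$ give
$$(R^{-1})_k\equiv-R_k,\qquad R_k^t\equiv(-1)^{k+1}R_k. \tag{3}$$
So the degree $k$ part of the numerator defining $V$ is congruent to $R_k\,(z^k-(-w)^k)$. Dividing by $z+w$ gives $V_{ab}\equiv(-1)^bR_k$ for $a+b=k-1$.

Give $R_j$ weight $j$, and expand all leg, leaf and edge factors by weight. Factors of weight less than $k$ have coefficients in $A$. The only factors of weight zero are the unmodified legs $z^ae_i$. Modulo $A$, the factors of weight $k$ are
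$$\text{leg: }-z^{a+k}R_ke_i,\qquad\text{leaf: }z^{k+1}R_k\mathbf 1,\qquad\text{edge: }\sum_{i,j}\sum_{a+b=k-1}(-1)^b(R_k)_{ij}\,e_iz^a\otimes e_jz^b. \tag{4}$$

Consider a correlator with $3g-3+m-\sum a_j=k$. For a graph with $p$ leaves and $r$ edges, the moduli spaces at the vertices have total dimension $3g-3+m+p-r$. A term of total weight $k'$ has total $z$-degree $\sum a_j+k'+p-r$. So only terms of total weight $k$ contribute. Those with two or more factors of positive weight lie in $A$.

Therefore, **modulo $A$, only terms with one factor from (4), and otherwise only unmodified legs, contribute.** We now treat the entries of $R_k$ in three cases.

*Off-diagonal entries.* For $i\ne j$, take $\langle e_j,e_i,\dots,e_i\rangle_0$ with $k+2$ copies of $e_i$. In a stable genus zero graph with at most one edge, and no leaf if there is an edge, the first leg shares its vertex with another labelled leg. If both legs are unmodified, the vertex gives zero. So the factor from (4) is a leg, and the graph has a single vertex. That vertex must have colour $i$, and the modified leg must be the first. Since $[k,0,\dots,0]_0=1$,
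$$\langle e_j,e_i,\dots,e_i\rangle_0\equiv-s_i^{-k-1}(R_k)_{ij}.$$
Hence $(R_k)_{ij}\in A$.

*Diagonal entries, $k$ even.* By (3), $2(R_k)_{ii}\equiv0$.

*Diagonal entries, $k=2g-1$.* Take $\langle e_i\psi^{g-1}\rangle_g$, for which $3g-2-(g-1)=k$. The off-diagonal entries of $R_k$ now lie in $A$, so we may discard them in (4). All vertices then have colour $i$. Each contribution is $s_i^{1-2g}(R_k)_{ii}$ times the number in this table.

| Factor from (4) | Number |
|---|---|
| leaf | $[g-1,2g]_g$ |
| leg | $-[3g-2]_g$ |
| loop | $\frac12\sum_{a+b=2g-2}(-1)^b[g-1,a,b]_{g-1}$ |
| separating edge | $\sum_{a+b=2g-2}(-1)^b\sum_{h=1}^{g-1}[g-1,a]_h[b]_{g-h}$ |

Adding these gives
$$\langle e_i\psi^{g-1}\rangle_g\equiv c_g\,s_i^{1-2g}(R_k)_{ii}.$$
By (III), $c_g$ is a nonzero rational number. Hence $(R_k)_{ii}\in A$. ∎

## 4. Proof of Theorem 1

By (1), (I) and Lemma 1, the entries of every $R_k$ lie in $A=\mathcal O(\widetilde W)[[\tau]]$. This is the holomorphic continuation claimed in (a). The symplectic condition, the equations (2) and the graph sum formula hold in $K$, so they hold in its subring $A$.

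By hypothesis $W$ meets $\{\lambda=0\}$. Lift a small ball in $W\cap\{\lambda=0\}$ to $\widetilde W$ and restrict these identities to it. The terms $\lambda_j\partial_{\lambda_j}R$ vanish there, because $R$ is holomorphic. So $R|_{\lambda=0}$ is the homogeneous $R$-matrix, which proves (a). Its graph sum gives the non-equivariant correlators.

By (II), statements (b) and (c) hold for all $Q$ in any such ball. Each coefficient of a Virasoro constraint, written in terms of $\log Z_X$, is a polynomial in $Q$. So (c) holds identically. ∎

It remains to check the hypothesis for flag manifolds.

## 5. Flag manifolds

The manifold $Fl(n+1)$ is Fano, and the diagonal torus acts on it with finitely many fixed points and one-dimensional orbits. Define polynomials $P_k(x;p,q)$ by
$$P_{-1}=1,\qquad P_0=x+p_0,\qquad P_k=(x+p_k)P_{k-1}+q_kP_{k-2}. \tag{5}$$
Thus $P_n=x^{n+1}+\sum_iD_i(p,q)x^{n+1-i}$ is the tridiagonal determinant of the Toda lattice.

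Statement (IV), from [GK, CF], says that *the small quantum cohomology of $Fl(n+1)$ at $Q=q$ is the quotient of $\mathbb C[p_0,\dots,p_n]$ by $D_1,\dots,D_{n+1}$.*

Its generic semisimplicity, due to Kostant [Ko], is the case $\chi=x^{n+1}$ of the next lemma.

**Lemma 2.** *Let $\chi(x)$ be monic of degree $n+1$. The scheme*
$$L_\chi=\{(p,q)\in\mathbb C^{n+1}\times(\mathbb C^*)^n:P_n(x;p,q)=\chi(x)\}$$
*is smooth and irreducible of dimension $n$. Its fibre over a general $q$ consists of $(n+1)!$ reduced points.*

*Proof.* For fixed $q$, the top-degree parts of the $D_i$ are the elementary symmetric polynomials in $p$, whose only common zero is $0$. By Bézout's theorem, every fibre has length $(n+1)!$.

Read backwards, (5) is Euclid's algorithm. So $(p,q)\mapsto(P_n,P_{n-1})$ is an isomorphism from $\mathbb C^{n+1}\times(\mathbb C^*)^n$ onto the open set of pairs of monic polynomials, of degrees $n+1$ and $n$, for which each division lowers the degree by exactly one. Fixing $P_n=\chi$ identifies $L_\chi$ with a nonempty Zariski open subset of $\mathbb C^n$. By Sard's theorem, the general fibre of $q:L_\chi\to(\mathbb C^*)^n$ is reduced. ∎

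This completes the proof of Theorem 1 for flag manifolds.

## 6. The equivariant mirror

This section uses only Lemma 2. Take variables $T_{k,j}$ with $k,j\ge0$ and $k+j\le n$. Put
$$t_j=T_{0,j},\qquad q_j=e^{t_j-t_{j-1}},\qquad |T_k|=\sum_jT_{k,j},\qquad |T_{n+1}|=0.$$
For any $\lambda\in\mathbb C^{n+1}$, let $\chi(x)=\prod_{k=0}^n(x-\lambda_k)$ and
$$f=\sum_{k=1}^n\sum_{j=0}^{n-k}\big(e^{T_{k,j}-T_{k-1,j}}+e^{T_{k-1,j+1}-T_{k,j}}\big)+\sum_{k=0}^n\lambda_k\big(|T_{k+1}|-|T_k|\big).$$
When $\sum\lambda_k=0$, this is the phase function of [JK] with its linear terms collected by rows. The case $\lambda=0$ is Givental's [G1].

The exponentials in $f$ are called edge variables. The derivatives of $f$ are functions on the torus $Y$ with coordinates $e^{T_{k,j}-t_0}$, $(k,j)\ne(0,0)$. Let $Y_q$ be the fibre of $Y$ over $q$, and put $\omega=\bigwedge_{k\ge1,\,j}dT_{k,j}$.

By (5), $P_n$ is the sum over all tilings of $\{0,\dots,n\}$ by singletons $\{i\}$ of weight $x+p_i$ and pairs $\{i-1,i\}$ of weight $q_i$. Different tiles involve different $t_i$, so the operator $\hat P_n=P_n(x;\hbar\partial_t,q)$ has no ordering ambiguity. Its coefficients in $x$ are the quantum Toda Hamiltonians.

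Write $F\sim F'$ if $F-F'$ is a sum of terms $\partial_{T_{k,j}}(Ge^{f/\hbar})$ with $k\ge1$ and $G$ a polynomial in $x,\lambda,\hbar$ and the edge variables.

**Theorem 2** ([JK, Theorem 3 and Corollary 1]).

**(a)** *We have $\hat P_n\,e^{f/\hbar}\sim\chi(x)\,e^{f/\hbar}$. Consequently $I_\Gamma=\int_\Gamma e^{f/\hbar}\omega$ satisfies $\hat P_nI_\Gamma=\chi(x)I_\Gamma$ for every flat family of rapid decay cycles $\Gamma$.*

**(b)** *For general $q$, the function $f$ has exactly $(n+1)!$ critical points on $Y_q$, all nondegenerate.*

The condition on $\Gamma$ means that one may differentiate under the integral sign and apply Stokes' formula without boundary terms. This is the standing convention for the descending Morse cycles of [G1, JK].

*Proof.* We use induction on $n$. For $n=0$ we have $f=-\lambda_0t_0$, and everything is clear.

For $1\le i\le n$ put $y_i=T_{1,i-1}$, $u_i=e^{y_i-t_{i-1}}$ and $v_i=e^{t_i-y_i}$. Set $v_0=u_{n+1}=0$. Then $f=\kappa+f'$, where
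$$\kappa=\sum_i(u_i+v_i)+\lambda_0\big(|T_1|-|T_0|\big)$$
and $f'$ is the phase function of the smaller triangle with top row $y$ and parameters $\lambda_1,\dots,\lambda_n$. Put
$$\begin{aligned}p_i&=\partial_{t_i}\kappa=v_i-u_{i+1}-\lambda_0,& q_i&=u_iv_i,\\ p_i'&=-\partial_{y_i}\kappa=v_i-u_i-\lambda_0,& q_i'&=e^{y_{i+1}-y_i}=v_iu_{i+1}.\end{aligned} \tag{6}$$
We claim that
$$P_n(x;p,q)=(x-\lambda_0)\,P_{n-1}(x;p',q'). \tag{7}$$

Let $\xi=x-\lambda_0$. Give the edges of the path $t_0,y_1,t_1,\dots,y_n,t_n$ the weights $-u_1,v_1,\dots,-u_n,v_n$. Then $x+p_i$ is $\xi$ plus the weights of the edges at $t_i$, and $q_i$ is minus the product of the two weights at $y_i$.

Expand the tiling sum as a sum over sets $M$ of edges, with at most one edge at each $t_i$. Both edges at a vertex $y_i$ can arise either from two singletons or from a pair, and these two ways have opposite signs. So only matchings survive:
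$$P_n(x;p,q)=\sum_{M\text{ a matching}}\xi^{\,n+1-|M|}\,\mathrm{wt}(M),$$
where $\mathrm{wt}(M)$ is the product of the edge weights. Exchanging the roles of $t$ and $y$ gives $P_{n-1}(x;p',q')=\sum_M\xi^{\,n-|M|}\,\mathrm{wt}(M)$. This proves (7).

*(a)* The function $p_i$ involves no $t_j$ with $j\ne i$, and $p_i'$ involves no $y_j$ with $j\ne i$. So (7) says that
$$\hat P_n\,e^{\kappa/\hbar}=\xi\,P_{n-1}(x;-\hbar\partial_y,q')\,e^{\kappa/\hbar}.$$
Multiply by $e^{f'/\hbar}$, which does not involve $t$, and integrate by parts in $y$. We get
$$\hat P_n\,e^{f/\hbar}\ \sim\ \xi\,e^{\kappa/\hbar}\,P_{n-1}(x;\hbar\partial_y,q')\,e^{f'/\hbar}\ \sim\ \chi(x)\,e^{f/\hbar}.$$
The last step is the induction hypothesis, since $\kappa$ does not involve the rows below $y$.

*(b)* Let $Z\subset Y$ be the scheme defined by $\partial f/\partial T_{k,j}=0$ for all $k\ge1$. These equations say that the smaller triangle is critical for $f'$ and that $p'=\partial_yf'$. By (7) and induction, $(p,q)$ defines a morphism $\pi:Z\to L_\chi$.

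From $(p,q)$, equations (6) recover $u_1,v_1,u_2,\dots,v_n$ in turn. These give $(p',q')$, and then all lower rows by induction. This works for points with values in any $\mathbb C$-algebra, so $\pi$ is injective on points and on tangent vectors. Now $Z$ is cut out by $\dim Y-n$ equations, and $L_\chi$ is smooth of dimension $n$. Hence $\pi$ is an open immersion.

The scheme $Z$ is nonempty. Indeed, take a critical smaller triangle and set $p'=\partial_yf'$. Choose $u_1$, and solve $v_i=p_i'+\lambda_0+u_i$ and $u_{i+1}=q_i'/v_i$ in turn. Each solution is a nonconstant Möbius function of $u_1$, so all are finite and nonzero for general $u_1$.

Since $L_\chi$ is irreducible, $L_\chi\setminus\pi(Z)$ has dimension less than $n$, so it misses the fibre over a general $q$. By Lemma 2, the critical scheme $Z\cap Y_q$ then consists of $(n+1)!$ reduced points. A critical point is reduced exactly when it is nondegenerate. ∎
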